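\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\T}{{\mathbb{T}}}

\title[Outer automorphisms of the Calkin algebra]{A short proof that
the Calkin algebra has outer automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Phillips and
Weaver that, under the continuum hypothesis, the Calkin algebra has
$2^{\aleph_1}$ outer automorphisms.
\end{abstract}

\maketitle

Write $L(H)$ for the bounded operators on $H = l^2(\N)$, write $K(H)$
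for the compact ones, and let $\pi$ be the quotient map from $L(H)$
onto the Calkin algebra $Q = L(H)/K(H)$. Brown, Douglas, and
Fillmore~\cite{BDF} asked whether $Q$ has an automorphism which is not
conjugation by a unitary of $Q$. Phillips and Weaver~\cite{PW} proved
that the continuum hypothesis gives $2^{\aleph_1}$ such automorphisms,
and Farah~\cite{F} proved that it is consistent with ZFC that there are
none. We give a new proof of the Phillips--Weaver theorem. Its main
tools are the Hahn--Banach theorem and the compactness of a countable
product of circles.

The plan of the proof comes from~\cite{PW}. One exhausts $Q$ in
$\aleph_1$ steps, and at each step chooses a unitary which acts in the
same way as its predecessors on the part of $Q$ already treated. There
must be more than one way to continue at a successor ordinal, and at
least one way at a limit ordinal. The second requirement is the hard
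one. In~\cite{PW} it is met by carrying paths of unitaries of bounded
length through the induction, and applying a construction of Manuilov
and Thomsen which turns asymptotic morphisms into homomorphisms.

The simplest earlier proof we know is Farah's, in Section~1
of~\cite{F}. It is developed further by Coskey and Farah~\cite{CF} and
in Section~17.1 of~\cite{FB}; see also the survey~\cite{FGVV}. That
proof uses diagonal unitaries. It first stratifies $Q$ into
nonseparable layers, the images of the operators which are block
tridiagonal for a partition of $\N$ into intervals. It then orders the
partitions, chooses a cofinal chain, and characterizes agreement of two
unitaries on a layer by the oscillation of their ratio on the
intervals. At a limit ordinal, the earlier unitaries are spliced
together along a sparser partition, with their phases matched at the
joints.

We keep the diagonal unitaries but need none of this machinery.
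Instead, we work with arbitrary countable sets of operators and
strengthen the notion of agreement. We require that, after changing
finitely many entries of one of the two unitaries, their actions on any
given finite subset become arbitrarily close \emph{in the norm of
$L(H)$}. At a limit ordinal we can then correct the earlier unitaries
so that the successive errors are summable, and any cluster point of
the corrected sequence will do. At a successor ordinal there is enough
freedom to multiply a suitable operator by a prescribed sign. The signs
distinguish the resulting automorphisms, so no tree of partial
constructions is needed either.

Several ingredients are borrowed. Slowly rotating diagonal unitaries,
detected by a partial isometry which moves basis vectors, are used
in~\cite{F}. Lemma~\ref{L:QC} is the standard construction of a
quasicentral approximate identity~\cite{AP,Ar}; we include its proof.
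Our notion of agreement is a diagonal relative of the proper asymptotic
unitary equivalence of Dadarlat and Eilers~\cite{DE}. Successive
correction with summable errors is familiar from the Mittag-Leffler
argument and from Elliott's approximate intertwining. Entrywise limits
of diagonal unitaries occur at limit stages in~\cite{FMS}, for a
quotient of the bounded operators on a nonseparable Hilbert space.

Section~\ref{S:Diag} contains the two steps of the induction, and
Section~\ref{S:Main} assembles them. Throughout,
$\N = \{1, 2, \ldots\}$, the unit circle is $\T$, and
$[x, y] = xy - yx$. The standard basis of $H$ is $(\xi_k)_{k \in \N}$,
the projection onto the span of $\xi_1, \ldots, \xi_n$ is $p_n$, and
the $k$th entry of a diagonal operator $x$ is $x(k)$.

\section{Approximate agreement of diagonal unitaries}\label{S:Diag}

The goals of this section are Proposition~\ref{P:Lim}, for limit
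ordinals, and Proposition~\ref{P:Succ}, for successor ordinals. Neither
uses the continuum hypothesis.

Let $G \cong \T^{\N}$ be the group of diagonal unitaries. With the
topology of entrywise convergence it is compact and metrizable. Let
$G_0$ be the subgroup of elements with all but finitely many entries
equal to~$1$. For a finite set $F \subset L(H)$, define a pseudometric
on $G$ by
\[
d_F(u, v) = \max_{a \in F} \| u a u^* - v a v^* \|,
\]
with $d_{\varnothing} = 0$. It increases with $F$, and
$d_F(wu, wv) = d_F(u, v)$ for all $w \in G$.

\begin{dfn}\label{D:Sim}
Let $S \subset L(H)$ and let $u, v \in G$. We write $u \sim_S v$ if
\[
\inf_{g \in G_0} d_F(gu, v) = 0
\quad \text{for every finite } F \subset S.
\]
\end{dfn}

This is an equivalence relation, because
\[
d_F(g^* v, u) = d_F(gu, v)
\quad \text{and} \quad
d_F(hgu, w) \leq d_F(gu, v) + d_F(hv, w).
\]
Clearly $u \sim_S v$ implies $u \sim_T v$ for $T \subset S$, and
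$u \sim_S \ld g u$ for all $\ld \in \T$ and $g \in G_0$. Since
$\pi(g) = 1$ for $g \in G_0$, we also have
\begin{equation}\label{E:Agree}
u \sim_S v
\quad \Longrightarrow \quad
\pi(u a u^*) = \pi(v a v^*) \ \text{ for all } a \in S.
\end{equation}

\begin{lem}\label{L:Cl}
Let $F_1 \subset F_2 \subset \cdots$ be finite subsets of $L(H)$. Let
$w_1, w_2, \ldots \in G$ satisfy $d_{F_n}(w_n, w_{n+1}) \leq 2^{-n}$
for all $n$, and let $w$ be a cluster point of this sequence in $G$.
If $S \subset \bigcup_n F_n$, and if $u \in G$ satisfies
$u \sim_S w_n$ for all large $n$, then $u \sim_S w$.
\end{lem}

\begin{proof}
For $m \geq n$, the triangle inequality gives
$d_{F_n}(w_n, w_m) \leq 2^{1-n}$. Along a subsequence, $w_m \to w$
entrywise, so $w_m a w_m^* \to w a w^*$ strongly for every
$a \in L(H)$. Norm closed balls are strongly closed, so
$d_{F_n}(w_n, w) \leq 2^{1-n}$.

Now let $F \subset S$ be finite. For all large $n$ we have
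$F \subset F_n$ and $u \sim_S w_n$, whence
\[
\inf_{g \in G_0} d_F(gu, w)
 \leq \inf_{g \in G_0} d_F(gu, w_n) + d_F(w_n, w)
 \leq 2^{1-n}.
\]
Let $n \to \infty$.
\end{proof}

\begin{prp}\label{P:Lim}
Let $S_1 \subset S_2 \subset \cdots$ be countable subsets of $L(H)$,
and let $u_1, u_2, \ldots \in G$ satisfy $u_n \sim_{S_n} u_{n+1}$ for
all $n$. Then there is $w \in G$ such that $u_n \sim_{S_n} w$ for
all~$n$.
\end{prp}

\begin{proof}
Choose finite sets $F_n \subset S_n$ which increase to $\bigcup_n S_n$.
Set $w_1 = u_1$. Given $w_n \in G_0 u_n$, we have
$u_{n+1} \sim_{S_n} w_n$, so there is $w_{n+1} \in G_0 u_{n+1}$ with
$d_{F_n}(w_n, w_{n+1}) \leq 2^{-n}$. By compactness, the sequence
$(w_n)$ has a cluster point $w \in G$. For each $m$ we have
$u_m \sim_{S_m} w_n$ for all $n \geq m$, so $u_m \sim_{S_m} w$ by
Lemma~\ref{L:Cl}.
\end{proof}

It remains to show that the classes of $\sim_S$ are large when $S$ is
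countable.

\begin{lem}\label{L:QC}
Let $F \subset L(H)$ be finite, let $k \in \N$, and let $\dt > 0$. Then
there is a convex combination $e$ of the projections
$p_k, p_{k+1}, \ldots$ such that $\| [e, a] \| < \dt$ for all
$a \in F$.
\end{lem}

\begin{proof}
For each $a$, the compact operators $[p_n, a]$ are uniformly bounded
and tend strongly to~$0$. They therefore tend weakly to $0$ in the
Banach space $K(H)$, whose dual is the trace class. So the tuples
$([p_n, a])_{a \in F}$, for $n \geq k$, tend weakly to $0$ in
$\bigoplus_{a \in F} K(H)$. By the Hahn--Banach theorem, $0$ is in the
norm closure of their convex hull.
\end{proof}

\begin{prp}\label{P:Succ}
For every countable $S \subset L(H)$ there is a noncompact
$b \in L(H)$ with the following property. For all $u \in G$ and
$\ld \in \T$, there is $v \in G$ such that $u \sim_S v$ and
$v b v^* = \ld b$.
\end{prp}

\begin{proof}
Choose finite sets $F_n$ which increase to $S$. Starting with
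$k_1 = 1$, use Lemma~\ref{L:QC} to choose inductively integers
$k_1 < k_2 < \cdots$ and selfadjoint diagonal operators $e_n$ such that
\[
e_n(k) = 1 \text{ for } k \leq k_n, \qquad
e_n(k) = 0 \text{ for } k \geq k_{n+1},
\]
and $\| [e_n, a] \| < 2^{-n-2}$ for $a \in F_n$. Define $b$ by
$b \xi_{k_n} = \xi_{k_{n+1}}$, and $b \xi_k = 0$ for all other~$k$.
This is a partial isometry of infinite rank, so it is not compact.

Given $u$ and $\ld$, choose $t_n \in [-4, 4]$ with
$\exp(i t_n) u(k_{n+1}) = \ld u(k_n)$. Set
\[
w_1 = u
\quad \text{and} \quad
w_{n+1} = w_n \exp(i t_n (1 - e_n)).
\]
Each exponential factor is a scalar times an element of $G_0$, so
$u \sim_S w_n$ for all $n$. The derivative of
$t \mapsto \exp(-i t e_n) \, a \exp(i t e_n)$ has constant norm
$\| [e_n, a] \|$, so
\[
d_{F_n}(w_n, w_{n+1})
 = d_{F_n}(1, \, \exp(-i t_n e_n))
 \leq |t_n| \, 2^{-n-2}
 \leq 2^{-n}.
\]
The $k$th entry of $\exp(i t_n (1 - e_n))$ is $1$ for $k \leq k_n$ and
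is $\exp(i t_n)$ for $k \geq k_{n+1}$. Hence $(w_n)$ converges
entrywise to some $v \in G$, and
\[
v(k_n) = u(k_n) \exp(i (t_1 + \cdots + t_{n-1})).
\]
Lemma~\ref{L:Cl} gives $u \sim_S v$. The choice of $t_n$ gives
$v(k_{n+1}) = \ld v(k_n)$ for all $n$, which says that
$v b v^* = \ld b$.
\end{proof}

\section{Automorphisms of the Calkin algebra}\label{S:Main}

We can now prove the theorem of Phillips and Weaver.

\begin{thm}\label{T:Main}
If the continuum hypothesis holds, then $Q$ has $2^{\aleph_1}$ outer
automorphisms.
\end{thm}

\begin{proof}
Since $L(H)$ has cardinality $2^{\aleph_0} = \aleph_1$, we can write
$L(H) = \{ a_{\af} \colon \af < \aleph_1 \}$. By recursion on
$\af < \aleph_1$, let $b_{\af}$ be the operator provided by
Proposition~\ref{P:Succ} for the countable set
\[
S_{\af} = \{ a_{\bt} \colon \bt < \af \}
   \cup \{ b_{\bt} \colon \bt < \af \}.
\]
The sets $S_{\af}$ increase to $L(H)$.

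Fix a function $\ep \colon [0, \aleph_1) \to \{ -1, 1 \}$. We construct
$u_{\af} \in G$, for $\af < \aleph_1$, such that:
\begin{enumerate}
\item\label{I:Coh}
$u_{\bt} \sim_{S_{\bt}} u_{\af}$ whenever $\bt \leq \af$.
\item\label{I:Sign}
$u_{\af} b_{\bt} u_{\af}^* = \ep(\bt) b_{\bt}$ if $\af = \bt + 1$.
\end{enumerate}
Take $u_0 = 1$. If $\af = \bt + 1$, the choice of $b_{\bt}$ provides
$u_{\af}$ satisfying~(\ref{I:Sign}) and
$u_{\bt} \sim_{S_{\bt}} u_{\af}$. If $\af$ is a limit ordinal, choose
$\af_1 < \af_2 < \cdots$ with supremum $\af$. Then
Proposition~\ref{P:Lim} provides $u_{\af}$ with
$u_{\af_n} \sim_{S_{\af_n}} u_{\af}$ for all $n$. In both cases,
(\ref{I:Coh}) follows from the induction hypothesis by transitivity.

Put $z_{\af} = \pi(u_{\af})$. Every $x \in Q$ lies in some
$\pi(S_{\bt})$, and then (\ref{I:Coh}) and~(\ref{E:Agree}) give
\begin{equation}\label{E:Const}
z_{\af} x z_{\af}^* = z_{\bt} x z_{\bt}^*
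\quad \text{for all } \af \geq \bt.
\end{equation}
Let $\ph^{\ep}(x)$ be this eventual value. On each countable subset of
$Q$, the map $\ph^{\ep}$ agrees with an inner automorphism, so it is an
isometric $*$-homomorphism. To see that it is surjective,
conjugate~(\ref{E:Const}) by $(z_{\af} z_{\bt})^*$. Since $G$ is
abelian, we find that $y = z_{\bt}^* x z_{\bt}$ equals
$z_{\af}^* x z_{\af}$ for all $\af \geq \bt$. Therefore
$\ph^{\ep}(y) = x$.

Because $b_{\bt} \in S_{\bt + 1}$, Condition~(\ref{I:Sign}) gives
\[
\ph^{\ep}(\pi(b_{\bt})) = \ep(\bt) \pi(b_{\bt})
\quad \text{for all } \bt < \aleph_1.
\]
As $\pi(b_{\bt}) \neq 0$, the automorphism $\ph^{\ep}$ determines
$\ep$. We have thus found $2^{\aleph_1}$ distinct automorphisms. Since
$Q$ has cardinality $\aleph_1$, at most $\aleph_1$ of them are inner,
and there are only $2^{\aleph_1}$ maps from $Q$ to itself. So the
number of outer automorphisms is exactly $2^{\aleph_1}$.
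\end{proof}

Like the automorphisms in~\cite{F}, those just constructed fix the
image of the diagonal operators pointwise, and are implemented by a
unitary of $Q$ on each separable subalgebra. We close by showing that
the method also recovers the weaker set-theoretic hypothesis used
there.

\begin{rmk}\label{R:Dom}
Assume only that $\mathfrak{d} = \aleph_1$, that is, that there are
functions $f_{\af} \colon \N \to \N$, for $\af < \aleph_1$, such that
every function from $\N$ to $\N$ is bounded pointwise by one of them.
Farah and Geschke observed that $Q$ still has at least $2^{\aleph_1}$
automorphisms, hence outer ones if $2^{\aleph_0} < 2^{\aleph_1}$. (See
the end of Section~1 of~\cite{F}.)

To obtain this, let $B_f$ be the set of contractions $a$ such that
$(1 - p_{f(n)}) a p_n$ and $(1 - p_{f(n)}) a^* p_n$ have norm at most
$2^{-n}$ for all $n$. These sets increase with $f$, and the sets
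$B_{f_{\af}}$ cover the unit ball of $L(H)$. Repeat the argument with
$F$ and $S$ now sets of functions, and with
\[
d_F(u, v) = \sup \{ \| u a u^* - v a v^* \| \colon
     f \in F, \ a \in B_f \}.
\]
In the definition of $S_{\af}$, replace $a_{\bt}$ by $f_{\bt}$, and
replace $b_{\bt}$ by any $f$ with $b_{\bt} \in B_f$.

The only step needing a new proof is Lemma~\ref{L:QC}, which must hold
uniformly for $a \in B_f$, where $f$ is the pointwise maximum of $F$.
Choose $k \leq n_0 < n_1 < \cdots < n_{r+1}$ with
$n_{j+1} \geq f(n_j)$. Set $q_j = p_{n_j}$ and
$e = \frac{1}{r} \sum_{j=1}^r q_j$. For $a \in B_f$ and
$1 \leq j \leq r$,
\[
\| (1 - q_j) a q_j - (q_{j+1} - q_j) a (q_j - q_{j-1}) \|
 \leq 2^{-n_j} + 2^{-n_{j-1}}.
\]
The contractions $(q_{j+1} - q_j) a (q_j - q_{j-1})$ have orthogonal
ranges and orthogonal supports, so their sum is a contraction. Thus
$\big\| \sum_{j=1}^r (1 - q_j) a q_j \big\| \leq 3$, and likewise for
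$a^*$. Since $[q_j, a] = q_j a (1 - q_j) - (1 - q_j) a q_j$, we get
$\| [e, a] \| \leq 6/r$, and it suffices to take $r > 6/\dt$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AP}
C.~A. Akemann and G.~K. Pedersen,
\emph{Ideal perturbations of elements in C*-algebras},
Math. Scand. \textbf{41} (1977), 117--139.

\bibitem{Ar}
W.~Arveson,
\emph{Notes on extensions of C*-algebras},
Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{BDF}
L.~G. Brown, R.~G. Douglas, and P.~A. Fillmore,
\emph{Extensions of C*-algebras and K-homology},
Ann. of Math. (2) \textbf{105} (1977), 265--324.

\bibitem{CF}
S.~Coskey and I.~Farah,
\emph{Automorphisms of corona algebras, and group cohomology},
Trans. Amer. Math. Soc. \textbf{366} (2014), 3611--3630.

\bibitem{DE}
M.~Dadarlat and S.~Eilers,
\emph{Asymptotic unitary equivalence in KK-theory},
K-Theory \textbf{23} (2001), 305--322.

\bibitem{F}
I.~Farah,
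\emph{All automorphisms of the Calkin algebra are inner},
Ann. of Math. (2) \textbf{173} (2011), 619--661.

\bibitem{FB}
I.~Farah,
\emph{Combinatorial Set Theory of C*-algebras},
Springer Monographs in Mathematics, Springer, 2019.

\bibitem{FGVV}
I.~Farah, S.~Ghasemi, A.~Vaccaro, and A.~Vignati,
\emph{Corona rigidity},
arXiv:2201.11618.

\bibitem{FMS}
I.~Farah, P.~McKenney, and E.~Schimmerling,
\emph{Some Calkin algebras have outer automorphisms},
arXiv:1211.4134.

\bibitem{PW}
N.~C. Phillips and N.~Weaver,
\emph{The Calkin algebra has outer automorphisms},
Duke Math. J. \textbf{139} (2007), 185--202.

\end{thebibliography}

\end{document}
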